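# Does Lifshitz Keep His Rings? Spin-Orbit Coupled Fermi Superfluids beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rings of zero-energy excitations predicted for Fermi superfluids in spin-orbit and Zeeman fields survive weak short-range interactions between quasiparticles. The exact zero-temperature Green's function, at uniform pair field, is obtained from a convergent expansion whose range of validity does not shrink at the phase boundaries. It is singular on zero, one or two circles, which carry sharp quasiparticle poles. The phases are separated by the same three Lifshitz transitions as in mean-field theory, with unchanged exponents, and bulk Majorana zero modes persist where a ring shrinks to a point. When the pair field is determined self-consistently, continuous transitions remain continuous, as do the compressibility and the spin susceptibility.

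---

Raman beams subject ultra-cold fermions to a Zeeman field together with spin-orbit coupling of the equal-Rashba-Dresselhaus form [1,2]. Seo, Han and Sá de Melo [3] found that such a gas has uniform superfluid phases US-0, US-1 and US-2, with zero, one and two rings of nodes. Lifshitz transitions separate these phases, and bulk Majorana modes appear at two of the boundaries. Later work added detuning and finite-momentum pairing [4,5], and pair fluctuations near the critical temperature [6]. The rings themselves were obtained from quadratic Hamiltonians, whose quasiparticles do not interact.

Scaling arguments and perturbative renormalization indicate that short-range interactions are irrelevant for nodal lines [7,8], and at the transition where a line grows out of a point [9]. This does not decide whether the lines survive. Interactions also generate relevant quadratic terms, which were recently found to reduce lines to points in a lattice model [10]. Convergent zero-temperature constructions exist for the point nodes of graphene [11] and of Weyl semimetals, including the merger of two points [12,13], and for asymmetric Fermi curves in two dimensions [14]. We know of none for line nodes in three dimensions.

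Here we give such a construction and use it to establish the phase diagram of Ref. [3] in the presence of interactions. No counterterm pins the nodes, so the rings are free to move, shrink and merge. The key step is to let the transverse length scale follow the interacting rings. Quartic vertices are then suppressed at energy $\varepsilon$ by at least $\varepsilon^{1/4}$, in every phase and on every boundary.

*Hamiltonian:* We set $\hbar=2m=1$, fix a unit of energy, and use the spinor $\Psi_{\bf k}=(\psi_{{\bf k}\uparrow},\psi_{{\bf k}\downarrow},\psi^\dagger_{-{\bf k}\downarrow},-\psi^\dagger_{-{\bf k}\uparrow})^T$, with Pauli matrices $\sigma$ for spin and $\tau$ for particles and holes. In a periodic box of side $L$,

$$
{\cal H}=\tfrac12\sum_{\bf k}\Psi^\dagger_{\bf k}H({\bf k})\Psi_{\bf k}+\lambda V,\qquad
H=(\xi_{\bf k}-vk_x\sigma_y)\tau_z-h\sigma_z+\Delta\tau_x, \tag{1}
$$

where $\xi_{\bf k}={\bf k}^2-\mu$ and $v>0$ is fixed. For $\lambda=0$ this is the saddle-point Hamiltonian of Ref. [3] at zero detuning. The interaction is

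$$
V=L^{-3}\sum_{{\bf k}_1+{\bf k}_2={\bf k}_3+{\bf k}_4}\ \sum_{s_1\dots s_4}u_{s_1\dots s_4}({\bf k}_1,\dots,{\bf k}_4)\,
\psi^\dagger_{{\bf k}_1s_1}\psi^\dagger_{{\bf k}_2s_2}\psi_{{\bf k}_3s_3}\psi_{{\bf k}_4s_4}, \tag{2}
$$

with $u$ smooth and compactly supported. We require $V$ to be Hermitian and to share two symmetries of $H$: orbital rotations about the $x$ axis, and the mirror $\psi_{\bf k}\to i\sigma_z\psi_{(-k_x,k_y,k_z)}$. The contact interaction with a smooth spherical cutoff is an example. The coupling $\lambda$ may have either sign. We treat $p=(\mu,h,\Delta)$ as parameters, and solve for $\Delta$ at the end.

*Excitation Spectrum:* Let $k=(\omega,{\bf k})$, ${\bf k}_\perp=(k_y,k_z)$, $\kappa=|{\bf k}_\perp|$ and $\xi=\kappa^2-\mu$. The mean-field energies $\pm E_1,\pm E_2$ follow from

$$
\det(i\omega-H)=\omega^4+2\omega^2(\xi_{\bf k}^2+v^2k_x^2+h^2+\Delta^2)+(\xi_{\bf k}^2+\Delta^2-h^2-v^2k_x^2)^2+4\Delta^2v^2k_x^2 . \tag{3}
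$$

Nodes lie at $k_x=0$, on the zeros of $f_0(\kappa)=\xi^2+\Delta^2-h^2$. The three phases meet on the triple line $\mu=0$, $h=\Delta$.

Let ${\cal P}$ be any compact set of parameters with $h,\Delta>0$ that avoids this line. It may contain all three kinds of phase boundary. We enlarge it slightly, so that derivatives in $p$ make sense. By compactness there is $s>0$ such that $|h^2-\Delta^2|\le s^2$ implies $|\mu|\ge4s$. Wherever the set $|f_0|\le s^2/2$ is not empty, one of two cases holds:

(A) $h^2-\Delta^2>s^2$. The set consists of at most two intervals, on which $|\partial f_0/\partial\kappa^2|\ge s$.

(B) $|h^2-\Delta^2|\le s^2$ and $\mu\ge4s$. The set lies in the interval $|\xi|\le2s$, on which $f_0''=12\xi+8\mu\ge8s$.

The matrix $A=i\omega-H$ depends on ${\bf k}_\perp$ only through $\kappa$, and obeys

$$
A(k)^\dagger=A(-\omega,{\bf k}),\quad
A(k)=-\sigma_y\tau_yA(-k)^T\sigma_y\tau_y,\quad
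\sigma_zA(k)\sigma_z=A(\omega,-k_x,{\bf k}_\perp). \tag{4}
$$

These relations express Hermiticity, Fermi statistics and the mirror symmetry. For any $A$ with these symmetries, its value $A^\circ$ at $\omega=k_x=0$ splits into Hermitian $2\times2$ blocks $a_\pm$ with $\sigma_z=\pm1$, and $a_-=-\tau_ya_+^T\tau_y$. We associate with $A$ the real functions

$$
f(\kappa)=-\det a_+=-\det a_-,\qquad d(k)=(\omega^2+k_x^2+f^2)^{1/2}. \tag{5}
$$

For $A=i\omega-H$ we have $a_+=h-\xi\tau_z-\Delta\tau_x$ and $f=f_0$.

*Green's Function:* Let $G(k)$ be the Matsubara transform of $-\langle{\rm T}\Psi_{\bf k}\Psi^\dagger_{\bf k}\rangle$ in the Gibbs state of ${\cal H}$, so that $G_0=(i\omega-H)^{-1}$ is its value at $\lambda=0$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $\lambda$, $\beta$, $p\in{\cal P}$ and the scale index used below.

Our main result is that **there is $\lambda_0>0$ such that, for all $|\lambda|\le\lambda_0$ and $p\in{\cal P}$, the limit of $G$ as $L\to\infty$ and then $\beta\to\infty$ exists for every $\omega\ne0$, and**

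$$
G^{-1}=i\omega-H-\Sigma+\Xi , \tag{6}
$$

with the following properties.

a) $\Sigma$ and $\Xi$ are continuous and have the symmetries of $A$. The function $\Sigma$, its first derivatives in $k$, their Hölder constants of exponent $1/2$, and its second derivatives in ${\bf k}_\perp$ are all $O(\lambda)$.

b) With $f$ and $d$ computed from $i\omega-H-\Sigma$, we have $|\Xi|\lesssim\lambda^2\min(d^2,1)$.

c) $|G|\asymp1/d$ for $d\le1$, and $|G|\lesssim1$ elsewhere.

d) $\Sigma$ and $\Xi$ are continuously differentiable in $p$, with derivatives $O(\lambda)$.

Thus the zeros of the single function $f(\kappa)$ are the exact nodes. We first prove a)–d), and then derive the phase diagram.

*Tree Expansion:* Consider even, translation-invariant Grassmann functionals $U=\sum_{n\ge2}U_n$, where $U_n$ has degree $n$ and constants are dropped. Given a distance $|x|_j$ on space-time, let $|U_n|_j$ be the $L^1$ norm of the kernel, with one point fixed and indices summed, weighted by $w_j=(1+\text{diameter of the points})^5$. Delta functions in time are allowed. Put

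$$
\|U\|_{t,j}=\sum_nt^n|U_n|_j .
$$

For a covariance $C$, let $\langle U\rangle_C(\psi)$ be the Gaussian average of $U(\phi+\psi)$ over $\phi$, and let $W_C(U)=\ln\langle e^U\rangle_C$. Quadratic terms are identified with $4\times4$ matrices, normalized so that a term $Q$ changes a covariance $D$ into $D(1-QD)^{-1}$. A kernel and its Fourier transform share the same symbol.

We say that $C$ has constants $(b,\alpha)$ if $|C|_j\le\alpha$ and

$$
\big|{\rm Pf}\,[(e_a\cdot e_c)\,C(x_a,x_c)]_{a,c\le n}\big|\le b^n \tag{7}
$$

for all real unit vectors $e_a$ and all points $x_a$, which include the spinor indices. The constant $b$ is subadditive in $C$. By Gram's inequality, one may take $b^2\lesssim\beta^{-1}\sum_\omega\int d^3k\,|C(k)|$.

For $G_0$ with a momentum cutoff, this sum diverges, but still $b\lesssim1$ [15]. The Pfaffian is then a time-ordered thermal average of bounded field operators in independent copies of the free gas, with equal-time products antisymmetrized. Hölder's inequality for traces bounds it by the product of their norms.

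The basic estimates, of a standard type [16], are

$$
\|\langle U\rangle_C\|_{t,j}\le\|U\|_{t+b,j},\qquad
\|W_C(U)-\langle U\rangle_C\|_{t,j}\le8\alpha b^{-2}\|U\|_{t+2b,j}^2 , \tag{8}
$$

the second provided that $8\alpha b^{-2}\|U\|_{t+2b,j}\le1$. The first follows directly from Eq. (7).

For the second we use the tree formula [17]. It writes the $n$th cumulant as a sum over trees on $n$ vertices, with one contraction $C$ for each edge. The remaining fields are integrated with covariances $(e_a\cdot e_c)C$, averaged with a probability measure over the unit vectors attached to the vertices.

A vertex with $l$ legs and $q$ edges contributes at most

$$
\frac{l!}{(l-q)!}(t+b)^{l-q}\le q!\,b^{-q}(t+2b)^l .
$$

Each edge contributes $\alpha$, because the weight is submultiplicative along the tree. By Cayley's formula, $\sum_{\rm trees}\prod_aq_a!=(n-2)!\binom{3n-3}{n-2}\le(n-2)!\,8^{n-1}$. The term of order $n$ is therefore at most $(8\alpha/b^2)^{n-1}\|U\|^n_{t+2b,j}/[n(n-1)]$, and summation gives Eq. (8).

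This argument also shows that $W_C(U)$ is analytic in $C$ and $U$, and continuous in the size of the system, in the following sense. Suppose that, as $L$ or $\beta$ grows, $U$ and $C$ approach the periodizations of their limits in the unweighted norms, and $C$ converges pointwise. Then $W_C(U)$ converges in the same way as $U$. Indeed, the uniform bound reduces the claim to finitely many connected graphs, where dominated convergence applies after unfolding a spanning tree.

*Scale Decomposition:* We now take $L=\infty$ and $\beta\le\infty$. At finite $\beta$, transforms are taken over times $|x_0|<\beta/2$, which defines them for all real $\omega$. We absorb quadratic terms into the propagator scale by scale, as in Ref. [18].

Let $\varepsilon_j=4^{-j}\varepsilon_0$ and $\Sigma_0=0$. Given $\Sigma_j$, put $A_j=i\omega-H-\Sigma_j$, and define $f_j$ and $d_j$ by Eq. (5). A smoothed minimum of $f_j$ determines the transverse length $r_j$:

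$$
M_j=-\varepsilon_j^2\ln\!\int\! d^2k_\perp\,e^{-f_j/\varepsilon_j^2},\qquad
\nu_j=(\varepsilon_j^2+M_j^2)^{1/4},\qquad r_j=\nu_j/\varepsilon_j . \tag{9}
$$

The distance at scale $j$ is $|x|_j^2=\varepsilon_j^2(x_0^2+x_\parallel^2)+{\bf x}_\perp^2/r_j^2$, where $x_\parallel$ is conjugate to $k_x$. Fix a smooth function $0\le\chi\le1$, equal to one below $1$ and to zero above $3$, and define

$$
\theta_j(x)=\chi(|x|_j^2),\qquad \chi_{j+1}(k)=\chi(d_j^2/\varepsilon_{j+1}^2).
$$

The initial functional $U_0$ is the action of $-\lambda V$ in antisymmetric order, and has norm $O(\lambda)$. The initial covariance is $D_0=\zeta^2G_0$. Here $\zeta({\bf k})$ is a smooth spherical cutoff, equal to one on a ball containing all interacting modes and the support of $\chi_1$. The remaining covariances are

$$
D_j'=\chi_{j+1}A_j^{-1},\qquad C_j=D_j-D_j',\qquad D_{j+1}=D_j'(1-Q_jD_j')^{-1}, \tag{10}
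$$

where $Q_j$ is the quadratic term absorbed after integrating out $C_j$.

To define $Q_j$, write $U_j=R_j+F_j$ for $j\ge1$, with $R_j$ quadratic and $F_j$ of degree at least four. Put $N_j=W_{C_j}(U_j)-\langle U_j\rangle_{C_j}$. For the first step put instead $R_0=F_0=0$ and $N_0=W_{C_0}(U_0)$. Let $K_j$ and $F_{j+1}$ be the quadratic and higher parts of $\langle F_j\rangle_{C_j}+N_j$. Then

$$
Q_j=\theta_j(R_j+K_j),\qquad R_{j+1}=(1-\theta_j)(R_j+K_j),\qquad \Sigma_{j+1}=\Sigma_j+Q_j , \tag{11}
$$

where $\theta_j$ multiplies in position space. By construction, $W_{C_j}(U_j)=Q_j+U_{j+1}$.

Absorbing only a compactly supported kernel prevents any loss of derivatives, in the spirit of Nash–Moser smoothing. All cutoffs are real, radial, and even in the time and $x$ directions, so every step preserves the symmetries (4).

*Single-Scale Bounds:* We choose $\varepsilon_0\le s^2/8$ small, then $\eta$ small, and finally $\lambda_0$. The induction hypothesis at step $j$ is

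$$
|\Sigma_i|+|\partial_k\Sigma_i|+|\partial_\perp^2\Sigma_i|\le\eta\quad(i\le j),\qquad
|Q_i|_i\le\eta\,\varepsilon_i/r_i\quad(i<j). \tag{12}
$$

We claim that it gives $C_j$ the constants

$$
b_j^2=B\,\varepsilon_j/r_j,\qquad \alpha_j=B\,r_j^{1/2}/\varepsilon_j, \tag{13}
$$

with $B$ independent of $j$, $p$ and $\beta$. The proof has four parts.

(i) *Scales.* Since $f_i$ has locally bounded second derivatives and grows like $\kappa^4$, we have $|M_i-\min f_i|\lesssim\varepsilon_i^2|\ln\varepsilon_i|$. With Eq. (12) this gives $|M_{i+1}-M_i|\le\varepsilon_i/50$, so that $0.23\le\nu_{i+1}^2/\nu_i^2\le1.02$. Hence

$$
\varepsilon_i^{-1/2}\le r_i\lesssim\varepsilon_i^{-1},\qquad
1.9\le r_{i+1}/r_i\le5,\qquad \tfrac1{20}\le b_{i+1}^2/b_i^2\le\tfrac14 . \tag{14}
$$

It follows that $\theta_{i+1}=1$ on the support of $\theta_i$. Likewise $\chi_j=1$ on the support of $\chi_{j+1}$, because $|d_j-d_{j-1}|\lesssim\eta\varepsilon_j$ on bounded sets. For $j\ge1$, Eq. (10) then becomes

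$$
C_j=(\chi_j-\chi_{j+1})\,[A_j+(1-\chi_j)Q_{j-1}]^{-1}, \tag{15}
$$

which is supported in $\varepsilon_j/4\le d_j\le3\varepsilon_j$.

(ii) *Volume.* The set $|f_j|\le3\varepsilon_j$ lies within $|f_0|\le4\varepsilon_0$. We show that its area in the ${\bf k}_\perp$ plane is $\lesssim1/r_j$.

In case (A), $f_j-f_0$ is radial with second derivatives $O(\eta)$, so its derivative in $\kappa^2$ is also $O(\eta)$, even at the origin. Thus $|\partial f_j/\partial\kappa^2|\ge s/2$, and the area is $\lesssim\varepsilon_j\lesssim1/r_j$.

In case (B), $f_j''\ge4s$ on the interval $|\xi|\le2s$, which contains the minimum. The set then has radial length $\lesssim\varepsilon_j(\varepsilon_j+|\min f_j|)^{-1/2}\asymp1/r_j$.

The support of $C_j$ therefore has volume $\lesssim\varepsilon_j^2/r_j$. This also holds with a Matsubara sum, since no frequency is smaller than $\pi/\beta$.

(iii) *Inverse.* Write $A_j=A^\circ+Y$, and let $\tilde A$ be the blockwise adjugate of $A^\circ$. Since both blocks have determinant $-f_j$,

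$$
\det A_j=f_j^2-f_j\,{\rm tr}(\tilde AY)+O(Y^2),\qquad {\rm adj}\,A_j=-f_j\tilde A+O(Y). \tag{16}
$$

The remainders are polynomials in $A^\circ$ and $Y$, of degree at least two and one in $Y$, respectively.

For $d_j\le3\varepsilon_0$, the matrix $A^\circ$ is within $\eta$ of its mean-field value, and

$$
Y=i\omega+vk_x\sigma_y\tau_z+O\big((\eta+\varepsilon_0)d_j\big).
$$

By Eq. (3), the mean-field term linear in $\omega$ and $k_x$ vanishes, and the quadratic term is $(4h^2+2f_0)\omega^2+(4\Delta^2-2f_0)v^2k_x^2$. Consequently

$$
\det A_j=f_j^2+4h^2\omega^2+4\Delta^2v^2k_x^2+O\big((\eta+\varepsilon_0)d_j^2\big), \tag{17}
$$

with an error constant independent of $\eta$ and $\varepsilon_0$. Thus $|\det A_j|\asymp d_j^2$ and $|A_j^{-1}|\lesssim1/d_j$. The extra term in Eq. (15) is $O(\eta d_j)$ on the support and can be included in $Y$. Hence $|C_j|\lesssim1/\varepsilon_j$, and Gram's inequality gives $b_j$.

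(iv) *Derivatives.* Call a function tame if it is bounded on $d_j\le3\varepsilon_j$, together with its derivatives up to order eight in the scaled variables $\omega/\varepsilon_j$, $k_x/\varepsilon_j$ and $r_j{\bf k}_\perp$. The kernel $Q_i$ vanishes for $|x|_i>2$, so

$$
|\partial_{\omega,k_x}^a\partial_\perp^nQ_i|\lesssim\eta\,\varepsilon_i^{1-a}r_i^{n-1}. \tag{18}
$$

Summing over $i<j$ shows that $A^\circ$, $\partial_\omega A_j$ and $\partial_{k_x}A_j$ are tame. So are $Y/\varepsilon_j$ and $Q_{j-1}/\varepsilon_j$.

The essential point is that $f_j/\varepsilon_j$ is also tame. Any nonnegative function $g$ with locally bounded second derivatives obeys $|\nabla g|^2\lesssim g$ on bounded sets. Taking $g=f_j-\min f_j$ gives $|\partial_\perp f_j|\lesssim\nu_j=\varepsilon_jr_j$. For $n\ge2$, Eqs. (12), (14) and (18) give $|\partial_\perp^nf_j|\lesssim r_j^{n-2}\le\varepsilon_jr_j^n$.

It follows that $f_{j-1}/\varepsilon_j$, $\chi_j$ and $\chi_{j+1}$ are tame. By Eq. (16), so are the determinant of the bracket in Eq. (15) divided by $\varepsilon_j^2$, and its adjugate divided by $\varepsilon_j$. Hence $\varepsilon_jC_j$ is tame. The Schwarz inequality and Plancherel's theorem now yield

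$$
|C_j|_j\lesssim\big\|(1+|x|_j)^{-3}\big\|_2\,\big\|(1+|x|_j)^8C_j\big\|_2
\lesssim\frac{r_j}{\varepsilon_j}\cdot\frac1{\varepsilon_j}\Big(\frac{\varepsilon_j^2}{r_j}\Big)^{1/2},
$$

which gives $\alpha_j$. Periodization in time does not increase this norm.

For $j=0$, the symbol $C_0=(\zeta^2-\chi_1)G_0$ is smooth and compactly supported in ${\bf k}$, with all derivatives $O((1+|\omega|)^{-1})$. The same argument bounds $\alpha_0$. Hölder's inequality for $\zeta^2G_0$ and Gram's inequality for $\chi_1G_0$ bound $b_0$. This completes the proof of Eq. (13).

*Convergence:* Define $u_i=b_i^{-4}\|N_i\|_{4b_i,i}$ and $\bar u_j=u_0+\dots+u_j$. By Eq. (8), $u_0\lesssim|\lambda|$.

Gaussian averaging never raises the degree. Therefore $F_j=\sum_{i<j}F_{ji}$, where $F_{ji}$ is the part of degree at least four of $\langle N_i\rangle_{C_{i+1}+\dots+C_{j-1}}$. Since $b_{i+1}+b_{i+2}+\dots\le b_i$ and $6b_j\le3b_i$,

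$$
\|F_{ji}\|_{6b_j,i}\le(2b_j/b_i)^4\|F_{ji}\|_{3b_i,i}\le16\,b_j^4u_i .
$$

Correspondingly $K_j=\sum_{i\le j}K_{ji}$, where $K_{jj}$ is the quadratic part of $N_j$, and

$$
|K_{ji}|_i\lesssim b_j^2u_i,\qquad |K_j|_j\lesssim b_j^2\bar u_j . \tag{19}
$$

Because the cutoffs are nested, Eq. (11) is solved by

$$
R_j=(1-\theta_{j-1})\sum_{i<j}K_i,\qquad \Sigma_j=\theta_{j-1}\sum_{i<j}K_i .
$$

On the support of $1-\theta_{j-1}$ we have $|x|_j\ge1/5$, and hence $w_j\lesssim1.9^{-5(j-i)}w_i$. Since $b_i^2\le20^{j-i}b_j^2$ and $1.9^5>20$, it follows that $|R_j|_j\lesssim b_j^2\bar u_{j-1}$. Altogether $\|U_j\|_{6b_j,j}\lesssim b_j^4\bar u_{j-1}$, and Eq. (8) gives

$$
u_j\lesssim\alpha_jb_j^2\,\bar u_{j-1}^2\lesssim r_j^{-1/2}\,\bar u_{j-1}^2 . \tag{20}
$$

The factors $r_j^{-1/2}\le\varepsilon_j^{1/4}$ are summable. For small $\lambda$ we therefore have $\bar u_j\lesssim|\lambda|$ at all scales, and

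$$
|K_j|_j+|R_j|_j+|Q_j|_j\lesssim|\lambda|\,\varepsilon_j/r_j\le|\lambda|\,\varepsilon_j^{3/2}. \tag{21}
$$

The zeroth and first moments of $\sum_jK_j$ are thus $O(\lambda)$. For the second transverse moment we use the finer bound in Eq. (19):

$$
\sum_j\int{\bf x}_\perp^2|K_j|\lesssim\sum_i\sum_{j\ge i}b_j^2r_i^2u_i\lesssim\sum_i\nu_iu_i\lesssim|\lambda| .
$$

These bounds restore Eq. (12) at step $j+1$, with $O(\lambda)$ in place of $\eta$, which closes the induction.

We set $\Sigma=\sum_jK_j=\sum_jQ_j$. Equation (21) gives $|\partial_kK_j|\lesssim|\lambda|\varepsilon_j^{1/2}$ and $|\partial_k^2K_j|\lesssim|\lambda|\varepsilon_j^{-1/2}$. Splitting the sum at $\varepsilon_j\approx|k-k'|$ gives the Hölder bound, and proves a) for $\Sigma$.

Next let a dot denote a derivative in $p$, and assume inductively that the $L^1$ norm of $\dot Q_i$ is at most $1/r_i$ for $i<j$. Then $\dot A_j$, $\dot f_j$ and $\dot Q_{j-1}$ are tame, so $\varepsilon_j\dot C_j$ obeys the same bounds as $C_j$. For $j=0$, Gram's inequality applies directly, because $\dot C_0=O(\omega^{-2})$. Moreover $\dot M_j$ is an average of $\dot f_j$ and is bounded, so $|\dot\theta_j|\lesssim1/\varepsilon_j$.

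Replace $C_i$ and $\theta_i$ by $C_i+z\dot C_i$ and $\theta_i+z\dot\theta_i$ for all $i\le j$, with complex $|z|\le\varepsilon_j$. The derivation of Eq. (21) used only Eqs. (13) and (14) and the size and supports of $\theta_i$ and $1-\theta_i$. It therefore holds throughout this disc, with larger constants. Cauchy's estimate gives

$$
|\dot K_j|_j+|\dot Q_j|_j\lesssim|\lambda|/r_j . \tag{22}
$$

This closes the second induction and, being summable, proves d) for $\Sigma$.

*Thermodynamic Limit:* We now identify the flow with the Gibbs state. Fix a finite $\beta$. In a finite box, use the periodizations of the covariances and of the $Q_j$ just constructed, and set $U_{j+1}=W_{C_j}(U_j)-Q_j$. By the continuity property above, each $U_j$ tends to its infinite-volume value.

Let $T_j$ be the quadratic part of $W_{D_j}(U_j)$, so that $G=G_0+G_0T_0G_0$. All the Gaussian integrals exist, because $e^{U_j}$ has finite norm in finite volume and $D_j'$ involves finitely many modes. Completing the square gives

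$$
T_j=(1-Q_jD_j')^{-1}\big[Q_j+T_{j+1}(1-D_j'Q_j)^{-1}\big]. \tag{23}
$$

Once $2\varepsilon_J<\pi/\beta$, the covariance $D_J$ vanishes at all Matsubara frequencies. The recursion is thus finite, and we can let $L\to\infty$, with $T_J=R_J=\sum_{j\ge J}Q_j$. Define

$$
S_J=R_J,\qquad \tilde S_j=Q_j+S_{j+1},\qquad S_j=(1+\tilde S_jC_j)^{-1}\tilde S_j .
$$

At most two $C_j$ are nonzero at a given $k$, so these inverses exist and $|S_j|\lesssim|\lambda|\varepsilon_j/r_j$.

Then $T_j=(1-S_jD_j)^{-1}S_j$. Indeed, if this holds for $j+1$, Eq. (23) gives $T_j=(1-\tilde S_jD_j')^{-1}\tilde S_j$, while

$$
1-S_jD_j=(1+\tilde S_jC_j)^{-1}(1-\tilde S_jD_j').
$$

Where $\zeta\neq1$, both $T_0$ and $S_0$ vanish. Hence $G^{-1}=G_0^{-1}-S_0$ everywhere, which is Eq. (6) with

$$
\Xi=\sum_j\tilde S_jC_jS_j .
$$

The $j$th term is $\lesssim\lambda^2\varepsilon_j/r_j^2\le\lambda^2\varepsilon_j^2$. It is supported where $d\asymp\varepsilon_j$, or where $d\gtrsim1$ if $j=0$. By Eq. (22), its derivative in $p$ is $\lesssim\lambda^2/r_j^2$. This proves b), and completes a) and d).

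For small $d$, Eqs. (16) and (17) apply to $i\omega-H-\Sigma$ and give $|G|\lesssim1/d$. Conversely, ${\rm tr}\,a_+=2h+O(\lambda)$, so $a_+$ has an eigenvalue of size $O(f)$, and $|G|\gtrsim1/d$. Away from the nodes $G$ is a small perturbation of $G_0$. This proves c).

Finally let $\beta\to\infty$. If $K_0,\dots,K_{j-1}$ converge, so do $\Sigma_j$ with all its derivatives, $r_j$ and $C_j$. The continuity property then gives convergence of $K_j$ and $F_{j+1}$. The tails of all sums are uniformly small by Eq. (21). Hence $G$ converges to the result of the flow at $\beta=\infty$, and the main result is proved.

*Phase Diagram:* By a), $f-f_0$ and its first two derivatives are $O(\lambda)$ on bounded sets. The monotonicity in case (A) and the convexity in case (B) therefore carry over to $f$. With $f_{\min}=\min_\kappa f$, the interacting system has exactly three phases:

| Phase | Condition | Singularities of $G$ at $\omega=0$ |
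|---|---|---|
| US-0 | $f_{\min}>0$ | none |
| US-1 | $f(0)<0$ | one circle in the plane $k_x=0$ |
| US-2 | $f_{\min}<0<f(0)$ | two concentric circles in that plane |

The US-1/US-0 and US-2/US-1 boundaries are given by $f(0)=0$. They lie in case (A), where a ring shrinks to the origin. The US-0/US-2 boundary is given by $f_{\min}=0<f(0)$. It lies in case (B), where two rings merge at a single radius. No intermediate phase appears, however close one comes to a boundary.

By d), $\partial_hf=-2h+O(\lambda)$. In case (B) the minimum of $f$ is unique, so $f_{\min}$ is continuously differentiable in $p$, as is $f(0)$. Each boundary is therefore a $C^1$ surface $h=h_c(\mu,\Delta)$, within $O(\lambda)$ of its mean-field position. With $\delta=|h-h_c|$, monotonicity and convexity give

$$
\kappa_{\rm ring}\asymp\delta^{1/2},\qquad
\kappa_{\rm outer}-\kappa_{\rm inner}\asymp\delta^{1/2},\qquad
\sup_k|G|\asymp\delta^{-1},
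$$

for a shrinking ring, for merging rings, and on the US-0 side, respectively. These are the mean-field exponents, without logarithmic corrections.

The block $a_+$ has one negative eigenvalue where $f>0$ and none where $f<0$. This integer index changes in opposite directions at the two rings. They therefore carry opposite topological charges and can annihilate each other, whereas a single ring can vanish only at the origin.

*Spectral Function:* Let $\kappa_*$ be a zero of $f$. Let $P$ project onto the null vector of $a_+(\kappa_*)$, and let $a_*=2h+O(\lambda)$ be the other eigenvalue. In the plane $k_x=0$, $G$ is block diagonal. By a) and b), the inverse of its upper block $G_+$ has determinant

$$
-f(\kappa)+i\omega a_*/Z+O(\rho^{3/2}),\qquad Z^{-1}={\rm tr}\,P(1+i\partial_\omega\Sigma)=1+O(\lambda),
$$

where $\rho=|\omega|+|\kappa-\kappa_*|$ and $\partial_\omega\Sigma$ is evaluated at the node. Its adjugate is $a_*P+O(\rho)$. Near a simple ring, and at $\kappa=\kappa_*$ for any node, it follows that

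$$
G_+=\frac{ZP}{i\omega-Zf(\kappa)/a_*}+O(\rho^{-1/2}). \tag{24}
$$

The Lehmann representation by a positive spectral measure survives the limits, by Helly's theorem. The weight of that measure at zero energy is $\lim_{\omega\to0}i\omega G$. Hence the exact spectral function has a zero-energy delta peak at every node, with weight $ZP$ in the upper block, and has none at any other momentum.

*Dirac and Majorana fermions:* Near a simple ring, c) gives

$$
|G|^{-1}\asymp|\omega|+|k_x|+|\kappa-\kappa_*|,
$$

which is the singularity of massless Dirac fermions. The last term becomes $\kappa^2$ where a ring shrinks to a point, and $(\kappa-\kappa_*)^2$ where two rings merge.

On the US-1/US-0 and US-2/US-1 boundaries, Eq. (24) holds at ${\bf k}=0$. The full residue has rank two, with one direction in each block. By Eq. (4), its range is invariant under particle-hole conjugation, which is antiunitary and squares to one. The range therefore has a basis of self-conjugate vectors. These are the bulk Majorana modes of Ref. [3], now dressed by the weight $Z$.

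*Momentum Distribution:* In the plane $k_x=0$, the spin imbalance is $n_\uparrow-n_\downarrow=\int(d\omega/2\pi)\,{\rm tr}\,G_+$, integrated symmetrically. The remainder in Eq. (24) is dominated by $|\omega|^{-1/2}$ and contributes a continuous function of $\kappa$. The pole contributes a step. Thus $n_\uparrow-n_\downarrow$ jumps by exactly $Z$ across each simple ring, and is larger on the side where $f<0$.

*Lifshitz Transition:* We finally fix $\Delta$ by minimizing $\Omega=\Omega_{\rm mf}+\Omega_c$. The mean-field potential at scattering length $a_s$ is

$$
\Omega_{\rm mf}=-\frac{\Delta^2}{8\pi a_s}+\int\!\frac{d^3k}{(2\pi)^3}\Big[\xi_{\bf k}-\frac{E_1+E_2}{2}+\frac{\Delta^2}{2{\bf k}^2}\Big].
$$

The term $\Omega_c$ is the exact change of the grand potential per volume caused by $\lambda V$, taken at any limit point as $L\to\infty$ and then $\beta\to\infty$. Since $\|V\|\lesssim L^3$, we have $|\Omega_c|\lesssim|\lambda|$ for every $\Delta$. On ${\cal P}$, the Hellmann–Feynman theorem gives

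$$
\partial_p\Omega_c=\frac12\int\!\frac{d^4k}{(2\pi)^4}\,{\rm tr}\,[\partial_pH\,(G-G_0)]. \tag{25}
$$

Here $G-G_0=GS_0G_0$ has bounded support in ${\bf k}$ and is $O(\omega^{-2})$ at large frequency. By part (ii) above, the region $d\le\varepsilon$ has volume $\lesssim\varepsilon^{5/2}$. Thus $|G|^q$ is uniformly integrable near the nodes for every $q<5/2$, which justifies the passage to the limit in Eq. (25).

A further derivative replaces $G-G_0$ by $G(\dot H+\dot S_0)G-G_0\dot HG_0$. Since $|G-G_0|$ is bounded both by $|G|+|G_0|$ and by $O(\lambda)|G||G_0|$, this expression is

$$
\lesssim|\lambda||G|^2+|\lambda|^{1/5}(|G|+|G_0|)^{11/5}.
$$

Because $11/5<5/2$, the function $\Omega_c$ is twice continuously differentiable, with $C^2$ norm $O(|\lambda|^{1/5})$. The same integrability shows that $\Omega_{\rm mf}$ is $C^2$.

Suppose now that, at some $(\mu,h,a_s)$, the potential $\Omega_{\rm mf}$ has a minimum at $\Delta>0$, off the triple line, with $\partial_\Delta^2\Omega_{\rm mf}>0$. The point may lie on a phase boundary. By the implicit function theorem, $\Omega$ has a unique nearby minimum $\Delta_\lambda(\mu,h,a_s)$ for small $\lambda$, on a neighborhood independent of $\lambda$. This minimum is $C^1$, and tends to the mean-field solution in $C^1$ as $\lambda\to0$. If the mean-field minimum is the unique absolute one over uniform $\Delta\ge0$, then so is $\Delta_\lambda$, because $|\Omega_c|\lesssim|\lambda|$.

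A path that crosses a mean-field boundary transversally therefore crosses the interacting boundary exactly once nearby, with the exponents found above. The equilibrium potential is $C^2$, so the density, polarization, compressibility and spin susceptibility are all continuous there. Weak interactions cannot make such a Lifshitz transition first or second order.

*Summary:* We constructed the zero-temperature Green's function of interacting quasiparticles in the spin-orbit coupled superfluid, uniformly across the three Lifshitz transitions. The phases with zero, one and two rings, their exponents, the bulk Majorana modes and the jump in the momentum distribution all persist at nonzero coupling.

The result has limits. The threshold $\lambda_0$ is not uniform as the triple line is approached or as $\Delta$, $h$ or $v$ tends to zero. The pair field is uniform and classical, as in Ref. [3], so neither its Goldstone mode nor competing modulated phases are treated, and the full resonant gas is not covered. Within this setting, Lifshitz keeps his rings.
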